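\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dg}{\mathfrak{dg}}
\newcommand{\zl}{\zeta^{\mathfrak l}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[A signature theorem for period polynomials]{A signature theorem for period polynomials and relations in depths two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic relations in the depth graded motivic Lie algebra are the restricted even period polynomials of cusp forms for $\mathrm{SL}_2(\Z)$. We prove that every such polynomial $p\neq0$ satisfies $\|(x^2+y^2)p\|<\|p\|$ for the Euclidean norm on coefficients. In every weight, the period polynomials form a subspace of the largest possible dimension with this property. We deduce an interpolation theorem for period polynomials at roots of unity, and an explicit trigonometric basis of motivic double zeta values of even weight modulo products. We also obtain an elementary proof of Goncharov's theorem that the period polynomial relations have no syzygies in depth three. That proof extends to every level, for generators of weight at least five.
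\end{abstract}

\maketitle

\section{Introduction}

The multiple zeta values
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}m_1^{-k_1}\cdots m_r^{-k_r}
\]
have weight $k_1+\cdots+k_r$ and depth $r$. For their motivic versions the dimension in each weight is known. Its distribution among the depths is the subject of the following conjecture.

\begin{conj}[Broadhurst--Kreimer \cite{BK}, in the motivic form of \cite{Br}]\label{conj:BK}
Modulo $\zeta^{\mathfrak m}(2)$, the depth graded motivic multiple zeta values have Hilbert series
\[
\frac1{1-O(s)t+S(s)t^2-S(s)t^4},\qquad O(s)=\frac{s^3}{1-s^2},\quad S(s)=\frac{s^{12}}{(1-s^4)(1-s^6)},
\]
where $s$ records the weight and $t$ the depth.
\end{conj}

Here $S(s)$ counts cusp forms for $\mathrm{SL}_2(\Z)$. They enter through the depth graded motivic Lie algebra $\dg$, whose depth one generators $\sigma_3,\sigma_5,\ldots$ satisfy one quadratic relation for each cusp form \cite{Ih,Go2,Sc}. The coefficients of the relation are those of a period polynomial. The first example is
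\[
\{\sigma_9,\sigma_3\}-3\{\sigma_7,\sigma_5\}=0,\qquad p=x^8y^2-3x^6y^4+3x^4y^6-x^2y^8 .
\]
The corresponding relations among double zeta values were found by Gangl, Kaneko and Zagier \cite{GKZ}. Charlton and Keilthy \cite{CK} showed that they follow from a symmetry of the block graded Lie algebra. Their argument rests on a comparison of dimensions, using
\begin{equation}\label{eq:dim}
\dim S_{2n+2}=\Big\lfloor\frac{n-1}2\Big\rfloor-\Big\lfloor\frac n3\Big\rfloor ,
\end{equation}
where $S_k$ is the space of cusp forms of weight $k$.

We show that the right hand side of \eqref{eq:dim} is the positive index of a very simple quadratic form, and that the period polynomials realise this index. Let $W_n$ be the space of polynomials
\[
p(x,y)=\sum_{a=1}^{n-1}c_a\,x^{2a}y^{2n-2a},\qquad c_a\in\Q,\quad c_{n-a}=-c_a .
\]
The space $P_n\subset W_n$ of restricted even period polynomials is cut out by
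\begin{equation}\label{eq:three}
p(x,y)+p(y,z)+p(z,x)=0\quad\text{whenever }x+y+z=0 .
\end{equation}
Write $\|f\|^2$ for the sum of the squared absolute values of the coefficients of a polynomial $f$, and put
\[
h(p)=\|p\|^2-\|(x^2+y^2)p\|^2 .
\]

\begin{thm}[Signature theorem]\label{thm:main}
For every $n\geq1$, the form $h$ is positive definite on $P_n\otimes\C$. Its positive index on $W_n\otimes\C$ equals $\dim P_n=\dim S_{2n+2}$. Thus $P_n\otimes\C$ is a maximal positive definite subspace.
\end{thm}

In the example above $h(p)=20-10$. The form $h$ is diagonalised by the discrete Fourier transform, and this leads to two corollaries. We write $\zl$ for motivic multiple zeta values modulo products.

\begin{cor}\label{cor:interp}
The evaluation map
\[
P_n\otimes\C\longrightarrow\C^{\dim S_{2n+2}},\qquad p\longmapsto\big(p(e^{\pi ij/n},1)\big)_{n/3<j<n/2},
\]
is an isomorphism.
\end{cor}

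These points are the $2n$-th roots of unity on the open arc from $e^{\pi i/3}$ to $i$, which is half of the lower boundary of the standard fundamental domain.

\begin{cor}\label{cor:basis}
For $1\leq j\leq n/3$, the elements
\[
\sum_{a=1}^{n-1}\sin\Big(\frac{2\pi ja}n\Big)\,\{\sigma_{2a+1},\sigma_{2n-2a+1}\}
\]
form a basis of the part of $\dg\otimes\R$ of depth two and weight $2n+2$. For the same $j$, the elements
\[
\sum_{a=1}^{n-1}\sin\Big(\frac{2\pi ja}n\Big)\,(2a)!\,(2n-2a)!\;\zl(2a+1,2n-2a+1)
\]
form a basis of the real span of the motivic double zeta values of weight $2n+2$ modulo products.
\end{cor}

Unlike a dimension formula, the inequality also controls how relations of different weights interact. Put $V=x^2\Q[x^2]$ and $P=\bigoplus_nP_n\subset V\otimes V$.

\begin{cor}[Goncharov]\label{cor:gon}
In $V^{\otimes3}$ we have $(P\otimes V)\cap(V\otimes P)=0$.
\end{cor}

This statement is not new. It comes from Goncharov's work in depth three \cite{Go1,Go2}, which uses the cohomology of $\mathrm{GL}_3(\Z)$. Li deduced from it the injectivity part of Tasaka's conjecture \cite{Ta} in depth three, and asked for a direct proof of that injectivity \cite[Remark 7.5]{Li}. Given Theorem \ref{thm:main}, the proof of Corollary \ref{cor:gon} takes a few lines and uses no cohomology. It also tolerates twisting by isometries. This gives Theorem \ref{thm:level}, the analogue of Corollary \ref{cor:gon} at every level for generators of weight at least five.

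Our original aim was to prove that $T(V)/(P)$ is a Koszul algebra, which is the part of Conjecture \ref{conj:BK} isolated by Enriquez and Lochak \cite{EL}. We have not achieved this, and we prove nothing here in depth four or more.

The closest analytic results that we know concern the zeros of period polynomials of Hecke eigenforms, beginning with Conrey, Farmer and Imamoglu \cite{CFI}. They rely on estimates for the $L$-values of an eigenform, whereas Theorem \ref{thm:main} has to hold for all linear combinations. Explicit sets of coefficients which determine a period polynomial were given by Fukuhara \cite{Fu}. Our proof regards $p$ as the boundary value of a solution of the triangle equation, a discrete Cauchy--Riemann equation studied by Dynnikov and Novikov \cite{DN}.

Section \ref{sec:background} collects the results that we quote. In Section \ref{sec:consequences} we compute the signature of $h$ and derive the corollaries, assuming positivity on $P_n$. Positivity is proved in Section \ref{sec:proof}, and Section \ref{sec:level} treats higher level.

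\section{Period polynomials and the depth graded Lie algebra}\label{sec:background}

We use three published facts. None of them is needed for the positivity of $h$ on $P_n$, for Corollary \ref{cor:gon}, or in Section \ref{sec:level}.

\begin{enumerate}
\item[(A)] By the Eichler--Shimura isomorphism \cite{KZ}, $\dim P_n=\dim S_{2n+2}$, and this number is given by \eqref{eq:dim}.

\item[(B)] Identify the depth one part of $\dg$ with $V$ by $\sigma_{2a+1}\mapsto x^{2a}$, so that $W_n$ is the weight $2n+2$ part of $\Lambda^2V$. In the polynomial representation of $\dg$, the bracket is
\[
\beta(p)(x,y)=p(x,y)+p(y,y-x)+p(y-x,x).
\]
It maps $W_n$ onto the part of $\dg$ of depth two and weight $2n+2$, with kernel $P_n$. That part is dual to the span $L_n$ of the $\zl(k_1,k_2)$ of weight $2n+2$. For odd $k_1,k_2$, the value $\zl(k_1,k_2)$ extracts the coefficient of $x^{k_1-1}y^{k_2-1}$, up to a common sign. See \cite{Br,Sc}.

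\item[(C)] The space $L_n$ is spanned by the $\zl(k_1,k_2)$ with $k_1,k_2\geq3$ odd \cite{GKZ}, and $\zl(k_1,k_2)=-\zl(k_2,k_1)$ for these indices. Both statements follow from the double shuffle relations, which hold motivically.
\end{enumerate}

The next lemma is a form of the relations of \cite{GKZ}. The symmetry in its proof goes back to Baumard and Schneps \cite{BS}.

\begin{lem}\label{lem:Z}
The map $Z\colon W_n\to L_n$ given by
\[
Z\Big(\sum_ac_ax^{2a}y^{2n-2a}\Big)=\sum_ac_a\,(2a)!\,(2n-2a)!\;\zl(2a+1,2n-2a+1)
\]
is surjective with kernel $P_n$.
\end{lem}

\begin{proof}
Surjectivity is (C). Since $\dim L_n=\dim W_n-\dim P_n$, it remains to show that $Z(P_n)=0$.

Let $(\cdot,\cdot)$ be the bilinear form for which the monomials are orthogonal and $(x^ky^l,x^ky^l)=k!\,l!$. For this form, the adjoint of a linear substitution is the transposed substitution. Let $p,r\in W_n$. By (B), the pairing of $Z(r)$ with $\beta(p)$ is $\pm(\beta(p),r)$. Exchanging $x$ and $y$ shows that the last two terms of $\beta(p)$ contribute equally, so
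\[
(\beta(p),r)=(p,r)+2\big(p(y-x,x),r\big).
\]
The substitution $(x,y)\mapsto(y-x,x)$ has a symmetric matrix. Hence $(\beta(p),r)=(p,\beta(r))$, which vanishes for $r\in P_n$.
\end{proof}

\section{The signature theorem and its consequences}\label{sec:consequences}

The main work lies in the following proposition, whose proof is postponed to Section \ref{sec:proof}.

\begin{prop}\label{prop:pos}
If $0\neq p\in P_n\otimes\R$, then $h(p)>0$.
\end{prop}

\subsection{Depth two}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The value of $h$ on a complex polynomial is the sum of its values on the real and imaginary parts. So Proposition \ref{prop:pos} gives the first claim.

For the second, put $c_0=0$ and regard $a\mapsto c_a$ as an odd function on $\Z/n\Z$. Then
\[
h(p)=\sum_{a\in\Z/n\Z}\big(|c_a|^2-|c_a+c_{a+1}|^2\big).
\]
The polynomials
\[
w_j=\sum_{a=1}^{n-1}\sin\Big(\frac{2\pi ja}n\Big)x^{2a}y^{2n-2a},\qquad0<j<n/2,
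\]
form an orthogonal basis of $W_n\otimes\C$ which diagonalises $h$, with eigenvalues
\[
\lambda_j=-1-2\cos(2\pi j/n).
\]
We have $\lambda_j>0$ exactly when $j>n/3$. The positive index is therefore $\lfloor(n-1)/2\rfloor-\lfloor n/3\rfloor$, which is $\dim P_n$ by (A).
\end{proof}

Let $W_n^-$ be the real span of the $w_j$ with $j\leq n/3$. As $h\leq0$ on $W_n^-$, this space meets $P_n\otimes\R$ trivially. Counting dimensions gives
\begin{equation}\label{eq:split}
W_n\otimes\R=(P_n\otimes\R)\oplus W_n^- .
\end{equation}

\begin{proof}[Proof of Corollaries \ref{cor:interp} and \ref{cor:basis}]
The value $p(e^{\pi ij/n},1)=i\sum_ac_a\sin(2\pi ja/n)$ is a fixed non-zero multiple of the coordinate of $p$ along $w_j$. So the evaluation map on $W_n\otimes\C$ is surjective with kernel $W_n^-\otimes\C$, and Corollary \ref{cor:interp} follows from \eqref{eq:split}.

Both $\beta$ and $Z$ are surjections with kernel $P_n$. By \eqref{eq:split} they take the basis $(w_j)_{j\leq n/3}$ of $W_n^-$ to bases, which is Corollary \ref{cor:basis}.
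\end{proof}

\begin{remark}
The constant $1$ in $\|(x^2+y^2)p\|<\|p\|$ cannot be lowered uniformly in $n$. Suppose that $P_n\neq0$, and let $j=\lfloor n/3\rfloor+1$. By \eqref{eq:split}, the space $W_n^-\oplus\R w_j$ contains a period polynomial $p\neq0$. It satisfies $h(p)\leq\lambda_j\|p\|^2\leq(4\pi/n)\|p\|^2$.
\end{remark}

\subsection{Depth three}

For a polynomial $F(x_1,x_2,x_3)$ with coefficients in a Hilbert space, put
\[
h_{ij}(F)=\|F\|^2-\|(x_i^2+x_j^2)F\|^2 .
\]

\begin{lem}\label{lem:triangle}
We have $h_{12}(F)+h_{13}(F)+h_{23}(F)=-\|(x_1^2+x_2^2+x_3^2)F\|^2\leq0$.
\end{lem}

\begin{proof}
The norm is the $L^2$ norm on the unit torus. For complex numbers $X_1,X_2,X_3$ of modulus one, $\sum_{i<j}|X_i+X_j|^2=3+|X_1+X_2+X_3|^2$.
\end{proof}

This is the familiar fact that three unit vectors cannot make pairwise angles greater than $2\pi/3$. It is used in the same way to bound cliques by vector colourings \cite{KMS}.

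\begin{proof}[Proof of Corollary \ref{cor:gon}]
Let $F\neq0$ lie in the intersection. Write $F=\sum_{n,k}p_{n,k}(x_1,x_2)\,x_3^{2k}$ with $p_{n,k}\in P_n$. Then $h_{12}(F)=\sum h(p_{n,k})>0$ by Proposition \ref{prop:pos}. The polynomial $F$ is antisymmetric in $x_1,x_2$ and in $x_2,x_3$, hence alternating. So $h_{13}(F)=h_{23}(F)=h_{12}(F)>0$, contradicting Lemma \ref{lem:triangle}.
\end{proof}

\section{Proof of the inequality}\label{sec:proof}

\subsection{A boundary inequality for the triangle equation}

Let $H$ be a finite dimensional Hilbert space. Give $H[x,y,z]$ the inner product in which distinct monomials are orthogonal and $\|vm\|=\|v\|$ for $v\in H$ and $m$ a monomial. Let $x^*$ be the adjoint of multiplication by $x$. It divides a monomial by $x$ when this is possible, and kills it otherwise. Define $y^*$ and $z^*$ likewise, and put
\[
K=x+y+z,\qquad K^*=x^*+y^*+z^* .
\]
Call $q\in H[x,y,z]$ \emph{admissible} if no monomial of $Kq$ is divisible by $xyz$. This says that $x^*y^*z^*Kq=0$, or equivalently that
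\[
(x^*y^*+y^*z^*+z^*x^*)\,q=0 .
\]
The operators $x^*,y^*,z^*$ commute with one another, so they preserve admissibility.

\begin{lem}\label{lem:green}
Let $q$ be admissible, and let $b_x,b_y,b_z$ be its restrictions to $x=0$, $y=0$ and $z=0$. Then
\[
\|(y+z)b_x\|^2+\|(z+x)b_y\|^2+\|(x+y)b_z\|^2\geq\|b_x\|^2+\|b_y\|^2+\|b_z\|^2 .
\]
\end{lem}

\begin{proof}
The three polynomials on the left are the restrictions of $Kq$ to the coordinate planes. Every monomial of $Kq$ survives in at least one of them, so the left hand side is at least $\|Kq\|^2$.

The commutator $x^*x-xx^*$ is restriction to $x=0$, and $x^*$ commutes with $y$ and $z$. The same holds with the variables permuted. Hence
\[
\|Kq\|^2=\|K^*q\|^2+\|b_x\|^2+\|b_y\|^2+\|b_z\|^2 .\qedhere
\]
\end{proof}

\subsection{A cubic multiplier}

A homogeneous Laurent polynomial in $x,y$ of known degree is determined by its restriction to the circle $x=e^{i\theta}$, $y=e^{-i\theta}$. Its norm is the $L^2$ norm of that restriction for the measure $d\theta/2\pi$. On this circle we use the functions
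\[
C=x^2+y^2=2\cos2\theta,\qquad u=(x+y)^2=2+C,\qquad v=2-C,\qquad D=uv=4-C^2 .
\]
The functions $u,v,D$ are non-negative, and $\theta\mapsto\theta+\pi/2$ exchanges $u$ and $v$. For homogeneous $p$,
\begin{equation}\label{eq:hint}
h(p)=\int_0^{2\pi}(D-3)\,|p|^2\,\frac{d\theta}{2\pi} .
\end{equation}

The weight $D-3=(u-1)(3-u)$ vanishes at $u=1$ and at $u=3$. Lemma \ref{lem:green} supplies only the factor $u-1$. To produce the other zero we first apply the operator
\[
M=3(K^*)^3+8x^*y^*z^* .
\]
Write $[\,\cdot\,]_+$ for the operation which deletes all monomials with a negative exponent, and put
\[
\varphi(u)=(u-3)\Big(3+\frac1{u^2}\Big),\qquad\psi(u)=9-\frac3u .
\]

\begin{lem}\label{lem:mult}
Let $q=\sum_kq_k(x,y)z^k$ be homogeneous of degree $w-1$, and suppose that $Kq=T_0(x,y)+T_2(x,y)z^2+O(z^4)$. Put $s=x+y$. The restriction of $Mq$ to $z=0$ is $[b]_+$, where
\begin{equation}\label{eq:b}
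b=3\Big(\frac s{xy}\Big)^3q_0+9\Big(\frac s{xy}\Big)^2q_1+9\,\frac s{xy}\,q_2+3q_3+\frac{8q_1}{xy}
\end{equation}
is homogeneous of degree $w-4$. On the circle,
\begin{equation}\label{eq:bcircle}
q_1=-\frac{T_0}u,\qquad q_3=-\frac{T_0+uT_2}{u^2},\qquad b=\varphi(u)T_0+\psi(u)T_2 .
\end{equation}
\end{lem}

\begin{proof}
For the first claim, expand $(K^*)^3$ in powers of $z^*$ and use $(x^*)^k(y^*)^lf=[x^{-k}y^{-l}f]_+$. Comparing powers of $z$ in $(s+z)q$ gives
\[
q_0=\frac{T_0}s,\qquad q_1=-\frac{T_0}{s^2},\qquad q_2=\frac{T_0}{s^3}+\frac{T_2}s,\qquad q_3=-\frac{T_0}{s^4}-\frac{T_2}{s^2}.
\]
On the circle $xy=1$ and $s^2=u$, so $b=(3u-9+u^{-1}-3u^{-2})T_0+(9-3u^{-1})T_2$.
\end{proof}

We shall average over $u\leftrightarrow v$ by means of the following identities.

\begin{lem}\label{lem:ids}
With $u=2+C$, $v=2-C$ and $D=uv$, we have
\begin{align}
\tfrac12\big[(u-1)\varphi(u)^2+(v-1)\varphi(v)^2\big]&=16(D-3)-(D-3)^2\Big(\frac7D+\frac{51}{D^2}+\frac{128}{D^4}\Big),\label{eq:id1}\\
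\tfrac12\big[(u-1)\varphi(u)\psi(u)-(v-1)\varphi(v)\psi(v)\big]&=-\frac{3C(D-3)(3D^2-13D+16)}{D^3},\label{eq:id2}\\
\tfrac12\big[(u-1)\psi(u)^2+(v-1)\psi(v)^2\big]&=27+\frac{135}D-\frac{72}{D^2}.\label{eq:id3}
\end{align}
\end{lem}

\begin{proof}
We have $(u-1)\varphi(u)^2=(D-3)(v-1)(9+6v^2/D^2+v^4/D^4)$. The sums $u^k+v^k$ for $k=2,3,4,5$ are
\[
16-2D,\qquad64-12D,\qquad256-64D+2D^2,\qquad1024-320D+20D^2 .
\]
So the left hand side of \eqref{eq:id1} is $D-3$ times
\[
9+\frac{144-30D}{D^2}+\frac{384-128D+9D^2}{D^4}=16-\frac{(D-3)(7D^3+51D^2+128)}{D^4}.
\]

For the other two identities, expand
\begin{align*}
(u-1)\varphi(u)\psi(u)&=27u^2-117u+126-66u^{-1}+39u^{-2}-9u^{-3},\\
(u-1)\psi(u)^2&=81u-135+63u^{-1}-9u^{-2}.
\end{align*}
Under $C\mapsto-C$, the odd parts of $u^2$, $u$, $u^{-1}$, $u^{-2}$, $u^{-3}$ are $4C$, $C$, $-C/D$, $-4C/D^2$, $-C(16-D)/D^3$. The even parts of $u$, $u^{-1}$, $u^{-2}$ are $2$, $2/D$, $(8-D)/D^2$. Substituting these gives \eqref{eq:id2} and \eqref{eq:id3}.
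\end{proof}

\subsection{Proof of Proposition \ref{prop:pos}}

Since $W_n=0$ for $n\leq2$, we may assume that $w=2n\geq6$. Let $a$ be the coefficient of $x^{w-2}y^2$ in $p$. By \eqref{eq:three} there is a polynomial $q$ with
\[
Kq=p(x,y)+p(y,z)+p(z,x)=p(x,y)-a\,(x^{w-2}-y^{w-2})z^2+O(z^4).
\]
It is admissible and invariant under cyclic permutations of the variables, and hence so is $Mq$. Let $b$ be as in Lemma \ref{lem:mult}. The three faces contribute equally in Lemma \ref{lem:green} for $Mq$, so
\begin{equation}\label{eq:face}
\|(x+y)[b]_+\|^2\geq\|[b]_+\|^2 .
\end{equation}

From now on we identify a real antisymmetric homogeneous Laurent polynomial $f$ with the sine polynomial $f(e^{i\theta},e^{-i\theta})/2i$. We put $\av g=\frac1\pi\int_0^{2\pi}g\,d\theta$, so that the functions $\sin m\theta$ with $m\geq1$ are orthonormal. Let
\[
\varepsilon=\sin(w-2)\theta,\qquad\eta=\sin(w-4)\theta .
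\]
Then $p$ is $a\eta$ plus terms of lower frequency, and all its frequencies are congruent to $w$ modulo $4$. By \eqref{eq:hint}, we must show that $\av{(D-3)p^2}>0$.

\medskip\noindent\emph{Step 1: removing the truncation.}
By \eqref{eq:bcircle}, the functions $p/u$ and $r=(p-au\varepsilon)/u^2$ are sine polynomials, and
\[
b=\varphi(u)p-a\psi(u)\varepsilon=(3C-3)p-9a\varepsilon+p/u-3r .
\]
Modulo frequencies at most $w-6$ we have
\[
(3C-3)p\equiv3a\varepsilon-3a\eta,\qquad p/u\equiv0,\qquad r\equiv-a\eta .
\]
Hence $b\equiv-6a\varepsilon$. In degree $w-4$, the operation $[\,\cdot\,]_+$ deletes the frequencies above $w-4$. So $[b]_+=b+6a\varepsilon$, and its frequencies are at most $w-6$.

In particular $[b]_+$ is orthogonal to $(u-1)\varepsilon=\sin w\theta+\varepsilon+\eta$. Inequality \eqref{eq:face} says that $\av{(u-1)[b]_+^2}\geq0$. Therefore
\begin{equation}\label{eq:step1}
\av{(u-1)b^2}=\av{(u-1)[b]_+^2}+36a^2\geq36a^2 .
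\end{equation}

\medskip\noindent\emph{Step 2: using evenness.}
The shift $\theta\mapsto\theta+\pi/2$ multiplies $p$ by $(-1)^n$ and $\varepsilon$ by $(-1)^{n-1}$. It takes $b$ to $(-1)^n\tilde b$, where
\[
\tilde b=\varphi(v)p+a\psi(v)\varepsilon .
\]
So $\av{(v-1)\tilde b^2}\geq36a^2$ as well. The same shift shows that $p/v$ and $(p+av\varepsilon)/v^2$ are sine polynomials.

Now $u$ and $v$ are coprime, and $DC/8$ is congruent to $-u$ modulo $u^2$ and to $v$ modulo $v^2$. It follows that $p/D$ is a sine polynomial, and that so are
\[
\rho=\frac{p+aDC\varepsilon/8}{D^2},\qquad f=\frac pD-3\rho=\frac{(D-3)p}{D^2}-\frac{3aC\varepsilon}{8D}.
\]
The frequencies of $p/D$ are at most $w-8$. The top term of $DC\varepsilon$ is $-\sin(w+4)\theta$, and that of $D^2$ is $2\cos8\theta$. Hence $\rho=-\frac a8\eta$ and $f=\frac{3a}8\eta$, up to terms of lower frequency. In particular
\begin{equation}\label{eq:step2}
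128\av{f^2}\geq18a^2 .
\end{equation}

\medskip\noindent\emph{Step 3: completing the square.}
Lemma \ref{lem:ids} gives
\begin{align*}
\tfrac12\big[(u-1)b^2+(v-1)\tilde b^2\big]={}&\Big[16(D-3)-(D-3)^2\Big(\frac7D+\frac{51}{D^2}+\frac{128}{D^4}\Big)\Big]p^2\\
&+\frac{6aC(D-3)(3D^2-13D+16)}{D^3}\,p\varepsilon+a^2\Big(27+\frac{135}D-\frac{72}{D^2}\Big)\varepsilon^2 .
\end{align*}
Since $C^2=4-D$, we also have
\[
128f^2=\frac{128(D-3)^2}{D^4}\,p^2-\frac{96aC(D-3)}{D^3}\,p\varepsilon+a^2\Big(\frac{72}{D^2}-\frac{18}D\Big)\varepsilon^2 .
\]
In the sum of these two expressions, the terms containing $\varepsilon$ are
\[
6aC\Big(3-\frac{22}D+\frac{39}{D^2}\Big)p\varepsilon+a^2\Big(27+\frac{117}D\Big)\varepsilon^2 .
\]
Substituting $p/D^2=\rho-aC\varepsilon/(8D)$ cancels the term $117/D$. With $g=(D-3)p/D$, we obtain an identity of trigonometric polynomials:
\begin{multline}\label{eq:sos}
\tfrac12\big[(u-1)b^2+(v-1)\tilde b^2\big]+128f^2+(7D+51)g^2\\
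=16(D-3)p^2+6aC\varepsilon\Big(3p-\frac{22p}D+39\rho\Big)+\frac{225}4a^2\varepsilon^2 .
\end{multline}

\medskip\noindent\emph{Step 4: integrating.}
We have $C\varepsilon=\sin w\theta+\eta$, so by Step 2
\[
\av{C\varepsilon\,(3p-22p/D+39\rho)}=3a-\frac{39a}8=-\frac{15a}8 .
\]
Applying $\av\cdot$ to the right hand side of \eqref{eq:sos} therefore gives $16\av{(D-3)p^2}+45a^2$. By Steps 1 and 2, and because $D\geq0$, the left hand side gives at least $54a^2+51\av{g^2}$. Thus
\[
16\av{(D-3)p^2}\geq9a^2+51\av{g^2}.
\]
As $p\neq0$ we have $g\neq0$, and the proposition follows.\qed

\begin{remark}
The computation can be checked on $p=\sin6\theta-3\sin2\theta$, the case $n=5$. Here
\[
[b]_+=-11\sin4\theta+13\sin2\theta,\qquad f=\tfrac18(3\sin6\theta+\sin2\theta),\qquad g=\sin6\theta .
\]
The two sides of \eqref{eq:sos} integrate to $40+20+65$ and $80+45$.
\end{remark}

\section{Applications to higher level}\label{sec:level}

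If $p$ vanishes to order four along both axes, the terms in $\varepsilon$ disappear. The argument then uses only the pointwise norm of $p$, so it applies to vector valued period polynomials.

\begin{prop}\label{prop:twist}
Let $H$ be a finite dimensional Hilbert space with linear isometries $R_0,R_1,R_2$. Let $0\neq p\in H[x,y]$ be divisible by $x^4y^4$. Suppose that $p(x,-y)=R_0\,p(x,y)$, and that
\[
p(x,y)+R_1\,p(y,z)+R_2\,p(z,x)=0\quad\text{whenever }x+y+z=0 .
\]
Then $h(p)>0$.
\end{prop}

\begin{proof}
The hypotheses pass to homogeneous components, and $h$ is additive over them. So we may take $p$ homogeneous. Write $p(x,y)+R_1p(y,z)+R_2p(z,x)=Kq$. Then $q$ is admissible, and Lemma \ref{lem:mult} applies with $T_0=p$ and $T_2=0$.

The polynomials $q_0,\ldots,q_3$ are divisible by $x^4y^4$, so \eqref{eq:b} has no negative exponents. Hence the restriction of $Mq$ to $z=0$ is $b$, which equals $\varphi(u)p$ on the circle. As $M$ is symmetric in the variables, the other two restrictions are $R_1b(y,z)$ and $R_2b(z,x)$. Lemma \ref{lem:green} now gives
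\[
\int_0^{2\pi}(u-1)\varphi(u)^2|p|^2\,d\theta\geq0 .
\]
The function $|p|^2$ is invariant under $\theta\mapsto\theta+\pi/2$, because $|p(ix,-iy)|=|p(x,-y)|=|p(x,y)|$. So the same inequality holds with $v$ in place of $u$. Averaging the two, and using \eqref{eq:hint} and \eqref{eq:id1}, we find
\[
16\,h(p)\geq\int_0^{2\pi}(D-3)^2\Big(\frac7D+\frac{51}{D^2}+\frac{128}{D^4}\Big)|p|^2\,\frac{d\theta}{2\pi}>0 .\qedhere
\]
\end{proof}

Let $G$ be a finite abelian group. Let $V_G$ be the space of functions $g$ on the group $G\times\C$ which satisfy $g(-\xi)=g(\xi)$, and which are polynomials divisible by $x^4$ in the coordinate $x\in\C$. Let $P_G\subset V_G\otimes V_G$ consist of the antisymmetric functions $p$ such that
\[
p(\xi_1,\xi_2)+p(\xi_2,\xi_3)+p(\xi_3,\xi_1)=0\quad\text{whenever }\xi_1+\xi_2+\xi_3=0 .
\]
For $G=\Z/N\Z$ these are the Manin relations for $\Gamma_1(N)$ and its lower levels. Up to a finite Fourier transform, they are the relations which govern depth two for multiple polylogarithms at $N$-th roots of unity \cite{Go1,Go2}. The monomial $x^{k-1}$ has weight $k$, so $V_G$ comprises the generators of weight at least five.

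\begin{thm}\label{thm:level}
For every finite abelian group $G$ we have $(P_G\otimes V_G)\cap(V_G\otimes P_G)=0$.
\end{thm}

\begin{proof}
View $p\in P_G$ as a polynomial with values in $H=\C^{G\times G}$. It satisfies the identities of Proposition \ref{prop:twist}, with $R_0,R_1,R_2$ the pullbacks along the permutations which take $(\alpha_1,\alpha_2)$ to
\[
(\alpha_1,-\alpha_2),\qquad(\alpha_2,-\alpha_1-\alpha_2),\qquad(-\alpha_1-\alpha_2,\alpha_1).
\]
So $h$ is positive definite on $P_G$.

Let $F\neq0$ lie in the intersection, and view it as a polynomial with values in $\C^{G^3}$. Separating the label and the exponent in the third argument gives $h_{12}(F)>0$. Since $F$ is alternating, $h_{13}(F)=h_{23}(F)=h_{12}(F)$. This contradicts Lemma \ref{lem:triangle}.
\end{proof}

\begin{remark}
Some vanishing along the axes is necessary. For $0\neq p\in P$, the polynomial $p(x_1,x_2)+p(x_2,x_3)+p(x_3,x_1)$ is non-zero, even and alternating, and it satisfies \eqref{eq:three} in each pair of variables. For trivial $G$, Corollary \ref{cor:gon} shows that divisibility by $x^2$ is enough. We have not determined whether it is enough for every $G$.
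\end{remark}

\end{document}
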